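\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Convexity of the essential skeleton\\ and the Calabi-Yau transport problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{Question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Log}{Log}

\begin{document}
\maketitle

\begin{abstract}
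The limiting Ricci-flat potential of a polarised Calabi-Yau degeneration is governed by an optimal transport problem, whose cost function comes from the valuations of a canonical basis. We prove that, seen from any point of the target, the essential skeleton is a single convex body up to a null set, and all semipositive potentials are convex on it. The cost function has non-negative cross-curvature, and is piecewise bilinear outside a small set, with an estimate depending only on the dimension. Near a large complex structure limit, one logarithmically convex Reinhardt domain fills almost all of the Calabi-Yau manifold.
\end{abstract}

\section{Introduction}

Let $X\to C\setminus\{0\}$ be an algebraic family of $n$-dimensional projective Calabi-Yau (CY) manifolds over a punctured curve with local coordinate $t$. Let $L\to X$ be relatively ample, and let $\Omega=\Omega_t\wedge dt$ be a nowhere vanishing algebraic volume form on $X$. We assume that $X$ has a semistable model, as it does after a finite base change, and that the essential skeleton $Sk(X)$ has dimension $1\leq m\leq n$. We write $\mu$ for its integral Lebesgue measure, scaled to have mass one.

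Li \cite{Li25} proved that the rescaled potentials of the CY metrics in $c_1(L)$ converge to the non-archimedean (NA) CY potential $\phi_0$, and proposed to describe $\phi_0$ by optimal transport. The input is a \emph{valuatively independent} basis $\{\theta_i^l\}$ of sections of $lL$. Blum and Liu \cite{BL} have since shown that such bases always exist. Let $B\subset C^0(Sk(X))$ be the closure of the set of functions $x\mapsto -l^{-1}\val_x(\theta_i^l)$, each shifted to vanish at a fixed base point. The \emph{cost function} is the evaluation pairing
\[
c:Sk(X)\times B\to\R,\qquad c(x,p)=p(x).
\]

Optimal transport in $\R^m$ is well behaved when the domains are convex and the cost is bilinear. Here the domain is a simplicial complex, which has no boundary if $m=n$, and the cost comes from a basis that is not explicit. Li singled out these two difficulties in \cite[Section 6.2]{Li25}, and raised the possibility that $c$ resembles a bilinear pairing on a large set. The earlier work is as follows.

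\begin{itemize}
\item For hypersurfaces in toric Fano manifolds one can try the bilinear pairing between the boundaries of dual polytopes. This produces $\phi_0$ in some cases \cite{HJMM}, and fails in others \cite{AH}. A valuatively independent basis is already intricate for the Fermat cubic curves \cite{HK}.

\item On the side of $B$ there is a source of convexity, because sections can be multiplied. This is the mechanism behind Okounkov bodies \cite{LM}.

\item On the side of $Sk(X)$, semipositive potentials are convex on each simplex \cite{BFJ}, and for $m=n$ there are affine charts away from codimension two \cite{NXY}. Li \cite{Li26} used valuative independence to prove a weak comparison property for $\phi_0$, and deduced the metric SYZ conjecture on the generic region. These results are local on the skeleton.
\end{itemize}

Our first main result is a global convexity theorem for the skeleton. We write CPSH for the continuous semipositive potentials on $L$.

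\begin{thm}\label{thm:convex}
For every $p\in B$ there is a bounded open convex set $\Delta_p\subset\R^m$, and an injective map
\[
\exp_p:\Delta_p\to Sk(X),
\]
which is locally piecewise integral affine, preserves the integral volume, and has image of full measure. For every $\phi\in\mathrm{CPSH}$, the function $(\phi-c(\cdot,p))\circ\exp_p$ is convex on $\Delta_p$.
\end{thm}

\begin{eg}
For a Tate curve with $\deg L=1$, the skeleton is a circle. The second derivative of $\phi-c(\cdot,p)$ is a probability measure minus a Dirac mass, and $\Delta_p$ is the circle cut open at the Dirac mass. So a null set must be omitted.
\end{eg}

Theorem \ref{thm:convex} is the limit of an effective statement. Let $Sk(d^{-1}\Z)$ be the set of points of $Sk(X)$ with barycentric coordinates in $d^{-1}\Z$, and put
\[
d_0=(2m\cdot 6^m)^m.
\]

\begin{thm}\label{thm:bilinear}
Let $d$ be a positive multiple of $d_0$. Then $B$ is a finite union of closed sets $B_W$. For each of them there is a convex polytope $\tau_W\subset\R^m$, and an injective, piecewise integral affine, volume preserving map $\iota_W:\tau_W\to Sk(X)$, with the following properties.
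\begin{enumerate}
\item The map $\iota_W$ sends $\tau_W\cap d^{-1}\Z^m$ bijectively onto $Sk(d^{-1}\Z)$, and
\[
\mu(\iota_W(\tau_W))\geq 1-\frac{2m^2d_0}{d}.
\]
\item For $p\in B_W$, the function $(\phi-c(\cdot,p))\circ\iota_W$ is convex whenever $\phi\in\mathrm{CPSH}$ or $\phi=c(\cdot,q)$ with $q\in B$.
\item The cost function is bilinear on $\tau_W\times B_W$, up to terms in one variable: there are continuous $\xi:B_W\to\R^m$, $a_1:\tau_W\to\R$, $a_2:B_W\to\R$ with
\[
c(\iota_W(\gamma),p)=\langle\gamma,\xi(p)\rangle+a_1(\gamma)+a_2(p).
\]
\end{enumerate}
\end{thm}

The estimate in (1) does not involve $X$, $L$ or $n$.

For general costs, the substitute for bilinearity in regularity theory is the Ma-Trudinger-Wang condition \cite{MTW,Loeper}. Non-negative cross-curvature \cite{KM} is a stronger form of it. L\'eger, Todeschi and Vialard \cite{LTV} gave a definition of the latter which needs no smoothness. Our next result says that $-c$ satisfies it in both variables, at all points.

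\begin{thm}\label{thm:MTW}
Let $0\leq\lambda\leq1$.
\begin{enumerate}
\item Given $x^0,x^1\in Sk(X)$ and $p\in B$, there is $x^\lambda\in Sk(X)$ such that for all $q\in B$, the function $f=c(\cdot,q)-c(\cdot,p)$ satisfies
\[
f(x^\lambda)\leq(1-\lambda)f(x^0)+\lambda f(x^1).
\]
\item The same holds with the roles of $Sk(X)$ and $B$ exchanged.
\end{enumerate}
\end{thm}

Part (2) comes directly from multiplying sections. The content is part (1), since there is no product on the skeleton.

Finally, the convex body can be seen in the complex manifolds $X_t$. Let $\mu_t$ be the CY probability measure on $X_t$, and write $\Log_t(y)=(\log|y_j|/\log|t|)_j$ for $y\in(\C^*)^n$.

\begin{thm}\label{thm:Reinhardt}
Suppose $m=n$, and let $\epsilon>0$. There is a bounded open convex set $Q\subset\R^n$, and for all small $t$ a holomorphic open embedding
\[
g_t:D_t=\Log_t^{-1}(Q)\to X_t,
\]
such that $\mu_t(g_t(D_t))\geq1-\epsilon$, and for some constants $\kappa\neq0$, $\delta>0$,
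\[
g_t^*\Omega_t=(\kappa+O(|t|^\delta))\,d\log y_1\wedge\dots\wedge d\log y_n.
\]
Moreover, the CY metric has a K\"ahler potential $\Phi_t$ on $D_t$, and there is a convex function $u$ on $Q$, such that $\Phi_t/|\log|t||-u\circ\Log_t$ tends to zero in $L^1$ of the normalised Haar measure on $D_t$.
\end{thm}

\begin{rmk}
We use the multi-parameter degenerations which Blum and Liu \cite{BL}, following ideas of Xu \cite{Xu}, introduced to construct their bases. What is new is to degenerate along all of $Sk(d^{-1}\Z)$ at once, and to study the generic points of the central fibre. Each generic point yields a convex polytope which contains every one of these lattice points, and a counting argument shows that it is almost the whole skeleton.
\end{rmk}

\begin{rmk}
These theorems concern the structure of the transport problem. We do not prove the full comparison property of \cite{Li23}, or the Gromov-Hausdorff convergence of the CY metrics. See Section \ref{sect:limits}.
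\end{rmk}

\textbf{Organization}. Section \ref{sect:recap} collects the background. Section \ref{sect:multi} constructs the degeneration and its polytopes, and carries out the lattice point count. Section \ref{sect:cost} proves Theorems \ref{thm:convex}, \ref{thm:bilinear} and \ref{thm:MTW}, and Section \ref{sect:complex} proves Theorem \ref{thm:Reinhardt}. Section \ref{sect:discussion} explains the mirror interpretation and what remains open.

\section{Recap: skeleton and canonical basis}\label{sect:recap}

\subsection{Essential skeleton and log discrepancy}

We take $C$ smooth and affine, with $t:C\to\mathbb{A}^1$ \'etale and vanishing only at $0$. Let $\mathcal{X}\to C$ be a semistable model. Thus $\mathcal{X}$ is smooth, projective over $C$, and $\mathcal{X}_0=\sum E_i$ is reduced with simple normal crossings (SNC). After multiplying $\Omega$ by a power of $t$, its divisor is $\sum a_iE_i$ with $\min a_i=0$.

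The skeleton $Sk(X)$ is the subcomplex of the dual complex spanned by the $E_i$ with $a_i=0$. A point $x$ of it defines a monomial valuation $\val_x$ on the function field $F=\C(X)$, with $\val_x(t)=1$. Its value group is generated by the barycentric coordinates of $x$, so
\begin{equation}\label{eqn:valuegroup}
x\in Sk(j^{-1}\Z)\iff \val_x(F^*)\subset j^{-1}\Z.
\end{equation}
The skeleton has pure dimension $m$ \cite{NX}. If $V$ is the number of $m$-simplices, its integral volume is $V/m!$, and $P(j)=\#Sk(j^{-1}\Z)$ satisfies
\begin{equation}\label{eqn:count}
V\binom{j-1}{m}\leq P(j)\leq V\binom{j+m}{m}.
\end{equation}

The \emph{log discrepancy} of a rational top form $\eta$ at a divisorial valuation $\lambda\ord_E$ is $\lambda(1+\ord_E\eta)$. It is preserved under finite field extensions, and is linear in the weights of monomial valuations for an SNC divisor containing the zeros and poles of $\eta$. We take $\eta=\Omega/t$, which has log poles on $\mathcal{X}$. Its log discrepancy is then non-negative at valuations with a centre on $\mathcal{X}$. Among the divisorial valuations with $v(t)=1$, it vanishes exactly at the rational points of $Sk(X)$.

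\begin{lem}\label{lem:coordinates}
There are finitely many $f_k\in F^*$ such that the numbers $\val_x(f_k)$ determine $x\in Sk(X)$. More precisely, for each stratum $Z$ of $\mathcal{X}_0$, the valuation $\val_x(I_Z)$ of its ideal is a difference of two minima of these numbers.
\end{lem}

\begin{proof}
Choose a line bundle $\mathcal{A}$ on $\mathcal{X}$ such that $\mathcal{A}$ and all $\mathcal{A}\otimes I_Z$ are globally generated, and divide the generators by one fixed section. The face containing $x$ in its interior corresponds to the smallest $Z$ with $\val_x(I_Z)>0$, and the barycentric coordinates are the $\val_x(I_{E_i})$.
\end{proof}

\subsection{Potentials and valuative independence}

Fix a line bundle $\mathcal{L}$ on $\mathcal{X}$ extending $L$, and use it to take valuations of sections. For $0\neq\sigma\in H^0(X,lL)$ put
\[
\phi_\sigma(x)=-l^{-1}\val_x(\sigma).
\]
Every potential in CPSH is a uniform limit of functions $\max_k(\phi_{\sigma_k}-c_k)$, where the $\sigma_k$ have the same degree and no common zero near $t=0$. On the dual complex of any SNC model, the $\phi_\sigma$ are Lipschitz uniformly in $\sigma$ and $l$ (\cite[Thm. 6.1]{BFJ}, \cite[Lemma 2.3]{Li25}). In particular, two divisorial valuations with $v(t)=v'(t)=1$ satisfy
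\begin{equation}\label{eqn:Izumi}
|v(\sigma)-v'(\sigma)|\leq C(v,v')\,l.
\end{equation}
This also applies after finite base change.

\begin{thm}[{\cite[Thm. 1.3]{BL}}]\label{thm:BL}
Let $K=\C(\!(t)\!)$. For all sufficiently divisible $l$, the space $H^0(X_K,lL)$ has a basis $\{\theta_i^l\}$ such that
\[
\val_x\Big(\sum a_i\theta_i^l\Big)=\min_i\big(\val(a_i)+\val_x(\theta_i^l)\big)\qquad\text{for all }a_i\in K,\ x\in Sk(X).
\]
\end{thm}

We call the $\theta_i^l$ theta functions. A perturbation of high order in $t$ changes neither this identity nor the functions $\phi_{\theta_i^l}$ on $Sk(X)$, so we take $\theta_i^l\in H^0(X,lL)$. By Arzel\`a-Ascoli, $B$ is compact, and $c$ is continuous.

\subsection{Base change}

Fix $d\geq1$. Let $C'\to C$ be the cover $s^d=t$, let $X'$ be the pullback of $X$, and let $F'=F(s)$.

\begin{lem}\label{lem:basechange}
For $x\in Sk(X)$, the valuation $\val_x$ has a unique extension to $F'$, namely
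\[
\val_x\Big(\sum_{j=0}^{d-1}f_js^j\Big)=\min_j\big(\val_x(f_j)+j/d\big),\qquad f_j\in F.
\]
The identity in Theorem \ref{thm:BL} therefore also holds for $a_i\in\C(\!(s)\!)$.
\end{lem}

\begin{proof}
At the generic point of the stratum of $x$, choose local equations with $t=\zeta_0\cdots\zeta_k$. Expand functions in the $\zeta_i^{1/d}$, with $s=(\zeta_0\cdots\zeta_k)^{1/d}$. After clearing denominators, the terms $f_js^j$ involve disjoint sets of exponents. So the monomial valuation with weights $x$ satisfies the formula. It is fixed by the Galois group, which acts transitively on the extensions.
\end{proof}

\section{Degeneration along the lattice points}\label{sect:multi}

\subsection{The multi-parameter family}

List the points of $Sk(d^{-1}\Z)$ as $x_1,\dots,x_N$. Let
\[
S=\{s=z_1\cdots z_N\}\subset C'\times\mathbb{A}^N.
\]
This is \'etale over $\mathbb{A}^N$, with a single point $o$ above the origin. Put $S^\circ=\{t\neq0\}$ and $\fX^\circ=X\times_CS^\circ$. The groups
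\[
T=\Big\{\lambda\in(\C^*)^N:\prod\lambda_i=1\Big\}\subset G=\Big\{\lambda\in(\C^*)^N:\Big(\prod\lambda_i\Big)^d=1\Big\}
\]
act by scaling the $z_i$. The function field of $\fX^\circ$ is $\tilde F=F'(z_1,\dots,z_{N-1})$, and its fields of $T$-invariants and $G$-invariants are $F'$ and $F$. The character group of $G$ is $\Z^N/\Z e$, where $e=(d,\dots,d)$, so that $z^e=t$.

Let $\Sigma=\{b\in\R_{\geq0}^N:\sum b_i=1\}$. For $x\in Sk(X)$ and $b\in\Sigma$, put
\begin{equation}\label{eqn:Gauss}
w_{x,b}\Big(\sum_\alpha f_\alpha z^\alpha\Big)=\min_\alpha\big(\val_x(f_\alpha)+\langle b,\alpha\rangle/d\big),\qquad f_\alpha\in F,
\end{equation}
where the exponents $\alpha$ are distinct modulo $\Z e$. By Lemma \ref{lem:basechange}, this is a Gauss extension of $\val_x$ from $F'$ to $\tilde F$. It is $G$-invariant.

We measure log discrepancies on $\tilde F$ with the form
\[
\tilde\eta=\eta\wedge d\log z_1\wedge\dots\wedge d\log z_{N-1}.
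\]

\begin{lem}\label{lem:discrepancy}
Divisorial valuations of $\tilde F$ with a centre on $S$ have non-negative log discrepancy. Those which are $T$-invariant, take the value one on $t$, and have log discrepancy zero, are exactly the $w_{x,b}$ with $x$ and $b$ rational.
\end{lem}

\begin{proof}
The form $\tilde\eta$ has log poles on the product of an SNC model of $X'$ with $(\mathbb{P}^1)^{N-1}$. This product is proper over $C'$, which gives the first claim.

Each weight component of a Laurent polynomial over $F'$ is a $\C$-linear combination of its $T$-translates. So a $T$-invariant valuation $w$ is a Gauss extension of its restriction $v$ to $F'$. If $w$ is divisorial and $w(t)=1$, then $v$ is a multiple of some $\ord_E$, and $w$ is monomial with respect to $E$ and the toric boundary. The toric divisors have log discrepancy zero, so $w$ and $v$ have the same log discrepancy. By Lemma \ref{lem:basechange}, it vanishes exactly when $v=\val_x$ for a rational $x\in Sk(X)$.
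\end{proof}

Let $e_i$ be the $i$-th vertex of $\Sigma$. The valuation $d\cdot w_{x_i,e_i}$ is integer valued, and takes the value $\delta_{ij}$ on $z_j$. So it equals $\ord_{F_i}$ for a prime divisor $F_i$ on some model of $\tilde F$. Define
\[
\cR=\bigoplus_{l\geq0}\cR_l,\qquad \cR_l=\{\rho\in H^0(\fX^\circ,lL):\ord_{F_i}\rho\geq0\text{ for all }i\}.
\]
The group $G$ acts on $\cR$. The space $\cR_l$ is spanned by the $T$-eigenvectors
\begin{equation}\label{eqn:Rees}
\sigma z^\alpha,\qquad \sigma\in H^0(X',lL),\quad \alpha\in\Z^N,\quad d\val_{x_i}(\sigma)+\alpha_i\geq0\text{ for all }i.
\end{equation}

The next proposition is a version of the construction in \cite[Section 5]{BL}. We include a proof in the form we need.

\begin{prop}\label{prop:family}
The scheme $\fX=\operatorname{Proj}\cR$ is a normal variety, projective over $S$, and equal to $\fX^\circ$ over $S^\circ$. It has canonical singularities, $z_1\cdots z_N\tilde\eta$ trivialises $K_\fX$, and $\operatorname{div}(z_i)=F_i$. The fibre $Y$ over $o$ is reduced of pure dimension $n$, and $\fX\to S$ is flat along $Y$.
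\end{prop}

\begin{proof}
Take a $T$-equivariant projective resolution $\fY\to\mathcal{X}\times_CS$, isomorphic over $S^\circ$, on which all the $F_i$ appear. Let $Z$ be the sum of the other prime divisors in $\{t=0\}$. These are $T$-invariant.

Let $E$ be a component of $Z$. Put $\beta_i=\ord_E(z_i)\geq0$, and let $v$ be the restriction of $\ord_E/\ord_E(t)$ to $F'$. By (\ref{eqn:Izumi}), the elements (\ref{eqn:Rees}) satisfy
\[
\ord_E(\sigma z^\alpha)=\sum_i\beta_i\big(d\,v(\sigma)+\alpha_i\big)\geq-Cl.
\]
Hence there is an integer $k$ such that
\begin{equation}\label{eqn:stabilise}
\cR_l=H^0(\fY,l\mathcal{L}+\lfloor lD\rfloor)
\end{equation}
for every $\Q$-divisor $D\geq kZ$ supported on $Z$.

Represent $K_\fY$ by the divisor of $z_1\cdots z_N\tilde\eta$. By Lemma \ref{lem:discrepancy}, it is effective and supported on $Z$. Choose an effective $\Theta\sim_\Q\mathcal{L}+(k+1)Z$, and a rational $\epsilon>0$ with $(\fY,\epsilon\Theta)$ klt. Then
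\[
K_\fY+\epsilon\Theta\sim_\Q\epsilon(\mathcal{L}+D),\qquad D=(k+1)Z+\epsilon^{-1}K_\fY,
\]
is big over $S$. A klt pair with relatively big log canonical divisor has a log canonical model \cite[Thm. 1.2]{BCHM}. By (\ref{eqn:stabilise}) this model is $\fX$, and it agrees with $\fX^\circ$ over $S^\circ$ because $L$ is ample. Also by (\ref{eqn:stabilise}), $Z$ lies in the stable base locus, so the birational contraction $\fY\dashrightarrow\fX$ contracts it.

Since $\fX\to S$ is surjective, $\operatorname{div}(z_i)$ is not zero, so it equals $F_i$. The form $z_1\cdots z_N\tilde\eta$ has no zeros or poles on $\fX$ and is regular on $\fY$, so $\fX$ is canonical. The pair $(\fX,\sum F_i)$ is log canonical by Lemma \ref{lem:discrepancy}.

We now apply \cite[Thm. 4.54, Cor. 4.56]{Kollar}, as recalled in \cite[Section 2.1]{BL}. It says that a proper surjection to a regular local scheme is flat with semi-log canonical fibres, provided the pair formed with the pullback of the coordinate hyperplanes is log canonical. In particular $Y$ is reduced.
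\end{proof}

\subsection{Theta functions on the central fibre}

The divisorial sheaf $\mathcal{L}$ on $\fY\setminus Z$ defines an ample $\Q$-Cartier Weil divisor class $\mathfrak{L}$ on $\fX$, and $\cR_l=H^0(\fX,\cO(l\mathfrak{L}))$. For $0\neq\sigma\in H^0(X,lL)$ put
\[
\hat\sigma=\sigma\prod_iz_i^{-d\val_{x_i}(\sigma)}\in\cR_l.
\]
By Prop. \ref{prop:family}, $\fX\to S$ is smooth at the generic points of $Y$.

\begin{lem}\label{lem:theta}
For every theta function $\theta$ of degree $l$, there is a component $W$ of $Y$ such that $\hat\theta$ generates $\cO(l\mathfrak{L})$ at the generic point of $W$.
\end{lem}

\begin{proof}
Suppose that $\hat\theta\in\sum z_i\cR_l$. Taking $T$-weight components, we can write $\theta=\sum\sigma_i$, with $\sigma_i\in H^0(X',lL)$ and $\val_{x_i}(\sigma_i)>\val_{x_i}(\theta)$. Let $a_i$ be the coefficient of $\theta$ in the expansion of $\sigma_i$ in the theta basis. Valuative independence at $x_i$ gives $\val(a_i)>0$. This contradicts $\sum a_i=1$.

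As $\fX$ is klt, $\cO(l\mathfrak{L})$ is Cohen-Macaulay \cite[Cor. 5.25]{KollarMori}. Hence $z_1,\dots,z_N$ is a regular sequence on it, and its restriction to $Y$ has no embedded points. Since $K_\fX\sim0$ and $S$ is affine, Kawamata-Viehweg vanishing gives $H^i(\fX,\cO(l\mathfrak{L}))=0$ for $i>0$. The Koszul complex now shows that
\[
\cR_l\Big/\sum z_i\cR_l=H^0(Y,\cO(l\mathfrak{L})|_Y).
\]
So $\hat\theta|_Y$ is non-zero, and hence non-zero at some generic point of $Y$.
\end{proof}

In this situation we say that $\theta$ \emph{survives on} $W$.

\subsection{The polytope of a component}\label{sect:polytope}

Fix a component $W$ of $Y$. The local ring $\cO_{\fX,W}$ is regular, with parameters $z_1,\dots,z_N$. For $b\in\Sigma$, let $w_b$ be the monomial valuation of this ring with $w_b(z_i)=b_i/d$.

The valuation $w_b$ is $T$-invariant, since $T$ is connected. For rational $b$ it has log discrepancy zero. By Lemma \ref{lem:discrepancy}, together with continuity in $b$ and compactness of $Sk(X)$,
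\[
w_b=w_{x(b),b}
\]
for a continuous map $x:\Sigma\to Sk(X)$. Since $\operatorname{div}(z_i)=F_i$, we have
\begin{equation}\label{eqn:allpoints}
x(e_i)=x_i\qquad\text{for every }i.
\end{equation}
Thus the image of $\Sigma$ contains all the lattice points, whichever component we chose. For $b$ in the interior of $\Sigma$, the centre of $w_b$ is $W$. As (\ref{eqn:Gauss}) is $G$-invariant, $G$ preserves $W$.

Let $M\subset\Z^N$ be the group of all $\alpha$ such that some non-zero rational function on $W$ transforms under $G$ like $z^\alpha$. It contains $e$. Consider the affine space
\[
\mathbb{A}_W=\{\gamma\in\operatorname{Hom}(M,\R):\gamma(e)=1\},\qquad r=\dim\mathbb{A}_W.
\]
Define $\pi:\Sigma\to\mathbb{A}_W$ by $\pi(b)(\alpha)=\langle b,\alpha\rangle/d$, and put $\tau=\tau_W=\pi(\Sigma)$. This is a convex polytope of dimension $r$.

\begin{prop}\label{prop:polytope}
There is a continuous injection $\iota=\iota_W:\tau\to Sk(X)$ with $x(b)=\iota(\pi(b))$. For $f\in F^*$, the function $\gamma\mapsto\val_{\iota(\gamma)}(f)$ is piecewise affine, with finitely many pieces given by elements of $M$. The value group of $\val_{\iota(\gamma)}$ on $F$ is $\gamma(M)$.
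\end{prop}

\begin{proof}
Work in a $G$-invariant affine open subset of $\fX$ meeting $W$. The ideal of denominators of a rational eigenfunction is $G$-stable, so it contains an eigenvector. This has two consequences. Every $f\in F^*$ is a ratio of two eigenvectors in $\cO_{\fX,W}$ with the same character. Every non-zero rational eigenfunction on $W$ lifts to a unit of $\cO_{\fX,W}$ with the same character.

Let $g\in\cO_{\fX,W}$ transform like $z^\chi$. If the $b_i$ are positive and rationally independent, the initial form of $g$ for $w_b$ is a single term $g_\alpha z^\alpha$ in the graded ring $\C(W)[z_1,\dots,z_N]$. It also transforms like $z^\chi$, so $\alpha\in\chi+M$. The exponents which arise are vertices of the Newton polyhedron of $g$, and form a finite set $I$. By continuity,
\[
w_b(g)=\langle b,\chi\rangle/d+\min_{\alpha\in I}\pi(b)(\alpha-\chi)\qquad\text{for all }b\in\Sigma.
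\]
For a ratio $f$ of two such functions, the first terms cancel. So $\val_{x(b)}(f)$ depends only on $\gamma=\pi(b)$, has the stated form, and lies in $\gamma(M)$. This defines $\iota$.

Given $\alpha\in M$, choose a unit $u_\alpha\in\cO_{\fX,W}$ transforming like $z^\alpha$. Then $z^\alpha/u_\alpha$ is $G$-invariant, so it lies in $F$, and
\begin{equation}\label{eqn:monomials}
\val_{\iota(\gamma)}(z^\alpha/u_\alpha)=\gamma(\alpha).
\end{equation}
Hence $\iota(\gamma)$ determines $\gamma$, and its value group is all of $\gamma(M)$.
\end{proof}

Let $\Lambda_j=\{\gamma\in\mathbb{A}_W:\gamma(M)\subset j^{-1}\Z\}$. By (\ref{eqn:valuegroup}),
\begin{equation}\label{eqn:lattice}
\iota^{-1}\big(Sk(j^{-1}\Z)\big)=\tau\cap\Lambda_j\qquad\text{for all }j\geq1.
\end{equation}
Together with (\ref{eqn:allpoints}), this gives the exact count
\begin{equation}\label{eqn:exactcount}
\#(\tau\cap\Lambda_j)=P(j)\qquad\text{whenever }j\mid d.
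\end{equation}
In particular $\Lambda_1$ is not empty. So we can identify $\mathbb{A}_W$ with $\R^r$ in such a way that $\Lambda_j=j^{-1}\Z^r$, and $M$ is the group of integral affine functions.

\begin{cor}\label{cor:PL}
The map $\iota$ is piecewise integral affine, and $r\leq m$. If $r=m$, then $\iota$ preserves the integral volume.
\end{cor}

\begin{proof}
By Lemma \ref{lem:coordinates}, we can subdivide $\tau$ so that all the functions $\val_{\iota(\gamma)}(I_Z)$ are integral affine on each cell. On the interior of a cell, each of them is positive or identically zero. So the interior maps into one open face of $Sk(X)$, by an injective integral affine map. Hence $r\leq m$. If $r=m$, counting points in (\ref{eqn:lattice}) as $j\to\infty$ shows that on each top dimensional cell this map has determinant $\pm1$.
\end{proof}

\begin{prop}\label{prop:convex}
If $\theta$ survives on $W$, then $(\phi_\sigma-\phi_\theta)\circ\iota$ is convex on $\tau$ for every non-zero section $\sigma$ of a positive power of $L$.
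\end{prop}

\begin{proof}
Let $\theta$ and $\sigma$ have degrees $l$ and $l'$. The function $g=\hat\sigma^l/\hat\theta^{l'}$ lies in $\cO_{\fX,W}$, so $b\mapsto w_b(g)$ is a minimum of linear functions. On the other hand,
\[
w_b(g)=-ll'(\phi_\sigma-\phi_\theta)(x(b))+(\text{a linear function of }b).
\]
So $(\phi_\sigma-\phi_\theta)\circ\iota\circ\pi$ is convex on $\Sigma$. Every segment in $\tau$ lifts to a segment in $\Sigma$, and the claim follows.
\end{proof}

\subsection{Counting lattice points}

So far $\tau$ could be thin, or of dimension less than $m$, with $\iota$ winding it through the lattice points of the skeleton. We exclude this by comparing (\ref{eqn:exactcount}) at different levels $j$. The number $V$ cancels in the comparison, which is why the constants depend only on $m$.

\begin{prop}\label{prop:fat}
If $d_0\mid d$, then $r=m$, and $\tau$ contains an $m$-simplex with vertices in $\Lambda_{d_0}$.
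\end{prop}

\begin{proof}
Put $q=2m\cdot6^m$, so that $d_0=q^m$. Let $r_j$ be the dimension of the affine hull of $\tau\cap\Lambda_j$. We claim that if $qj\mid d$ and $r_j<m$, then $r_{qj}>r_j$. Applying this to $j=1,q,\dots,q^{m-1}$ gives $r_{d_0}=m$, as required.

Suppose instead that $r_{qj}=r_j=k\leq m-1$. Choose a $k$-simplex in $\tau$ with vertices in $\Lambda_j$, move one vertex to the origin, and call the others $\omega_1,\dots,\omega_k$. Their span $H$ contains $\tau\cap\Lambda_{qj}$.

The lattice $\Lambda_{qj}\cap H$ splits into $(q/m)^k$ cosets of $\Lambda_{mj}\cap H$. Since $\omega_i/m\in\Lambda_{mj}$, for each coset there is a vector
\[
\gamma'=\sum\lambda_i\omega_i,\qquad0\leq\lambda_i<1/m,
\]
such that $\gamma+\gamma'\in\Lambda_{mj}$ for all $\gamma$ in the coset. This vector lies in the simplex. By convexity, $\gamma\mapsto(\gamma+\gamma')/2$ maps the points of the coset in $\tau$ injectively into $\tau\cap\Lambda_{2mj}$. Hence (\ref{eqn:exactcount}) gives
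\[
P(qj)\leq(q/m)^{m-1}P(2mj).
\]
By (\ref{eqn:count}), $P(qj)\geq V(qj/2)^m/m!$ and $P(2mj)\leq V(3mj)^m/m!$. Therefore $q\leq m\cdot6^m$, a contradiction.
\end{proof}

\begin{cor}\label{cor:volume}
If $d_0\mid d$, then
\[
\Big(1-\frac{2m^2d_0}{d}\Big)\frac{V}{m!}\leq\vol(\tau)\leq\frac{V}{m!}.
\]
\end{cor}

\begin{proof}
The upper bound follows from Cor. \ref{cor:PL}. Put the origin at a vertex of the simplex in Prop. \ref{prop:fat}. The parallelepiped spanned by the edges at this vertex lies in $m\tau$, and contains a fundamental domain $\Pi$ for $\Lambda_{d_0}$. The translates of $(d_0/d)\Pi$ by the points of $\tau\cap\Lambda_d$ are disjoint, and lie in $(1+md_0/d)\tau$. So
\[
\Big(1+\frac{md_0}{d}\Big)^m\vol(\tau)\geq\frac{P(d)}{d^m}\geq\Big(1-\frac md\Big)^m\frac{V}{m!}.
\]
The lower bound follows from Bernoulli's inequality.
\end{proof}

\section{Convexity of the cost function}\label{sect:cost}

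\subsection{Proof of Theorem \ref{thm:bilinear}}

For each component $W$ of $Y$, let $B_W\subset B$ be the closure of the set of points defined by the theta functions surviving on $W$. There are finitely many components, so the $B_W$ cover $B$ by Lemma \ref{lem:theta}.

The properties of $\iota_W$ and part (1) follow from (\ref{eqn:allpoints}), (\ref{eqn:lattice}), Prop. \ref{prop:fat} and Cor. \ref{cor:PL}, \ref{cor:volume}. Part (2) follows from Prop. \ref{prop:convex}, because convexity is preserved by adding constants, by maxima and by uniform limits.

For part (3), discard the empty $B_W$ and fix $p_0\in B_W$. For $p\in B_W$, part (2) shows that both $(c(\cdot,p)-c(\cdot,p_0))\circ\iota_W$ and its negative are convex. So this function is affine, of the form $\langle\gamma,\xi(p)\rangle+a_2(p)$. Its coefficients are continuous in $p$, since $\tau_W$ has non-empty interior. Take $a_1=c(\iota_W(\cdot),p_0)$. \qed

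\subsection{Proof of Theorem \ref{thm:convex}}

Fix $p\in B$. For $d=k!\,d_0$, choose $W$ with $p\in B_W$, and denote the resulting map by $\iota_k:\tau_k\to Sk(X)$.

Each $\tau_k$ contains an $m$-simplex with vertices in $d_0^{-1}\Z^m$, of volume at most $V/m!$. By Hermite normal form, there are finitely many such simplices up to $GL(m,\Z)\ltimes\Z^m$. After changing coordinates and passing to a subsequence, all the $\tau_k$ contain the same simplex. Their volumes are bounded, so they lie in a fixed ball. A further subsequence converges in the Hausdorff sense to a convex body. Let $\Delta_p$ be its interior. By Cor. \ref{cor:volume}, $\vol(\Delta_p)=V/m!$.

Let $Q\subset\Delta_p$ be a compact polytope with non-empty interior. A fixed neighbourhood of $Q$ lies in $\tau_k$ for large $k$. Let $f$ be one of the functions in Lemma \ref{lem:coordinates}, and write $f=\sigma/\sigma'$ with $\sigma,\sigma'\in H^0(X,lL)$. Then
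\[
\val_{\iota_k(\cdot)}(f)=l\,(\phi_{\sigma'}-c(\cdot,p))\circ\iota_k-l\,(\phi_\sigma-c(\cdot,p))\circ\iota_k
\]
is a difference of two convex functions, each bounded independently of $k$. It is therefore uniformly bounded and uniformly Lipschitz on $Q$. Its affine pieces have integer coefficients, so they belong to a finite set independent of $k$. Only finitely many continuous functions on $Q$ can be built from a finite set of affine functions. By Lemma \ref{lem:coordinates}, there are finitely many possibilities for $\iota_k|_Q$.

By a diagonal argument, we may assume that $\iota_k$ is eventually independent of $k$ on each compact subset of $\Delta_p$. Let $\exp_p$ be the limit. It inherits injectivity, the piecewise integral affine structure, preservation of volume, and the convexity of $(\phi-c(\cdot,p))\circ\exp_p$. Its image has volume $V/m!$, which is the volume of $Sk(X)$. \qed

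\medskip

One consequence is a doubling estimate for the sections of any potential, in particular of $\phi_0$. It holds at every point and every scale.

\begin{cor}\label{cor:doubling}
Let $\phi\in\mathrm{CPSH}$ and $p\in B$. Let $S(h)\subset Sk(X)$ be the set where $\phi-c(\cdot,p)$ exceeds its minimum by at most $h$. Then $h\mapsto\mu(S(h))^{1/m}$ is concave for $h>0$. In particular
\[
\mu(S(2h))\leq2^m\mu(S(h)).
\]
\end{cor}

\begin{proof}
The sets $\exp_p^{-1}(S(h))$ are the sublevel sets of a convex function on $\Delta_p$. Apply the Brunn-Minkowski inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:MTW}}

For (1), take $\iota_k$ as above. By Theorem \ref{thm:bilinear}(1), there are $\gamma_k^0,\gamma_k^1\in\tau_k$ whose images converge to $x^0,x^1$. Let $x^\lambda$ be a subsequential limit of
\[
\iota_k\big((1-\lambda)\gamma_k^0+\lambda\gamma_k^1\big).
\]
For every $q$, the function $f\circ\iota_k$ is convex, and $f$ is continuous. So the inequality passes to the limit.

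For (2), we are given $p^0,p^1\in B$ and $x\in Sk(X)$. By compactness of $B$, we may assume that $\lambda$ is rational and that $p^0,p^1$ come from theta functions $\theta_0,\theta_1$. A suitable product $\sigma$ of their powers satisfies $\phi_\sigma=(1-\lambda)\phi_{\theta_0}+\lambda\phi_{\theta_1}$. Expand $\sigma$ in the theta basis, and choose a term $a\theta$ of minimal valuation at $x$. By Theorem \ref{thm:BL}, $\val_y(a\theta)\geq\val_y(\sigma)$ for all $y\in Sk(X)$, with equality at $y=x$. Hence
\[
\phi_\theta(y)-\phi_\theta(x)\leq\phi_\sigma(y)-\phi_\sigma(x),
\]
and we take $p^\lambda$ to be the point defined by $\theta$. \qed

\section{Reinhardt domains in the Calabi-Yau manifolds}\label{sect:complex}

We now prove Theorem \ref{thm:Reinhardt}, so $m=n$. Choose a multiple $d$ of $d_0$ with $2n^2d_0/d<\epsilon$, a theta function $\theta$ of some degree $l$, and a component $W$ on which it survives. Choose an open convex set $Q$ with closure in the interior of $\tau$, such that $\vol(Q)>(1-\epsilon)V/n!$. There is $\delta>0$ such that every $\gamma\in Q$ has the form
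\begin{equation}\label{eqn:interior}
\gamma=\pi(b),\qquad b_i\geq d\delta\text{ for all }i.
\end{equation}

\subsection{The embedding}

Let $\alpha_1,\dots,\alpha_n\in M$ be the coordinate functions on $\mathbb{A}_W=\R^n$, so that $e,\alpha_1,\dots,\alpha_n$ is a basis of $M$. As in (\ref{eqn:monomials}), put $u_j=u_{\alpha_j}$ and $y_j=z^{\alpha_j}/u_j\in F$.

Every non-zero $T$-weight space of $\C(W)$ contains a $G$-eigenvector, and $e$ is primitive in $M$. So the lattice of $T$-weights of $\C(W)$ is $M/\Z e$, of rank $n$. Hence $T$ has a dense orbit $O\subset W$, and $(u_1,\dots,u_n)$ maps $O$ isomorphically onto $(\C^*)^n$. By homogeneity, $\fX\to S$ is smooth along $O$, and the $u_j$ and $\hat\theta$ are invertible along $O$.

Thus $(z,u_1,\dots,u_n)$ is \'etale along $O$ and injective on $O$. For some $\rho>0$, it identifies a neighbourhood of the compact torus in $O$ with
\[
\mathcal{U}=\{|z_i|<\rho,\ |\log|u_j||<\rho\}.
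\]
In these coordinates the vector fields of $T$ are linear and diagonal.

Fix a small $t$ and a root $s^d=t$. For $y\in D_t$, consider
\[
\mathcal{U}_y=\Big\{(z,u_1,\dots,u_n)\in\mathcal{U}:\ \prod z_i=s,\ z^{\alpha_j}/u_j=y_j\Big\}.
\]
Write $\Log_t(y)=\pi(b)$ as in (\ref{eqn:interior}). Then $\mathcal{U}_y$ contains a point with
\begin{equation}\label{eqn:point}
|z_i|=|t|^{b_i/d}\leq|t|^\delta,\qquad|u_j|=1.
\end{equation}
The set $\mathcal{U}_y$ is parametrised by the $z$ in a coset of $T$ which satisfy convex conditions on $(\log|z_i|)$. So it is connected and tangent to the $T$-orbits, and the projection $\fX^\circ\to X$ maps it to a single point $g_t(y)\in X_t$.

The map $g_t$ is holomorphic, since $y$ is a submersion on $\mathcal{U}\cap\{\prod z_i=s\}$. The rational functions $y_j$ are regular at $g_t(y)$, because their pullbacks under the smooth map $\fX^\circ\to X$ are regular on $\mathcal{U}_y$. They give a left inverse to $g_t$. Hence $g_t$ is an open embedding.

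\subsection{The volume form}

Write
\[
\eta=f\,d\log y_1\wedge\dots\wedge d\log y_n\wedge d\log t,\qquad f\in F.
\]
Then $\tilde\eta$ is a non-zero constant times $f\bigwedge_jd\log u_j\wedge\bigwedge_{i=1}^Nd\log z_i$. Since $z_1\cdots z_N\tilde\eta$ trivialises $K_\fX$, the function $f$ is a unit along $O$. It is $T$-invariant, so it equals a constant $\kappa\neq0$ on $O$. Evaluating at the point (\ref{eqn:point}) gives
\[
g_t^*\Omega_t=(\kappa+O(|t|^\delta))\,d\log y_1\wedge\dots\wedge d\log y_n.
\]

For each $n$-simplex $J$ of $Sk(X)$, let $R_J$ be the residue of $\eta$ at the corresponding point of $\mathcal{X}_0$. By the volume asymptote of \cite{BJ} (see also \cite[Section 2.2]{Li25}), the leading term of $\int_{X_t}|\Omega_t|^2$ comes from the coordinate charts at these points. Therefore
\begin{equation}\label{eqn:ratio}
\lim_{t\to0}\mu_t(g_t(D_t))=\frac{|\kappa|^2\vol(Q)}{\sum_J|R_J|^2/n!}.
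\end{equation}

We claim that $R_J=\pm\kappa$ for every $J$. The interior of $J$ contains a point of $Sk(d^{-1}\Z)$, so its preimage under $\iota$ is a non-empty open subset of $\tau$. Choose $\gamma$ in it with $1,\gamma_1,\dots,\gamma_n$ rationally independent, and let $v=\val_{\iota(\gamma)}$. Let $\zeta_0,\dots,\zeta_n$ be local equations for the divisors through the point of $J$.

The residue field of $v$ is $\C$. The values of $(t,y_1,\dots,y_n)$ and of $(\zeta_0,\dots,\zeta_n)$ are two bases of its value group. So the first tuple is obtained from the second by a unimodular monomial transformation, up to constants and factors $1+g$ with $v(g)>0$. The derivations $\zeta_i\partial/\partial\zeta_i$ do not decrease $v$. Hence the ratio of the two logarithmic volume forms has residue $\pm1$ at $v$. Comparing the two expressions for $\eta$ proves the claim.

The limit (\ref{eqn:ratio}) is thus $n!\vol(Q)/V>1-\epsilon$.

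\subsection{The potential}

Let $h$ be a smooth Hermitian metric on $\mathcal{L}$, and let $he^{-2\phi_{CY,t}}$ be the metric on $L|_{X_t}$ whose curvature is the CY metric. By \cite[Thm. 1.2]{Li25}, with a suitable normalisation, $\phi_{CY,t}/|\log|t||$ converges to $\phi_0$ uniformly in the hybrid topology. Since $\theta$ has no zero on $g_t(D_t)$, the function
\[
\Phi_t=\big(\phi_{CY,t}-l^{-1}\log|\theta|_{h^{\otimes l}}\big)\circ g_t
\]
is a K\"ahler potential on $D_t$, and $\Phi_t\geq-C|\log|t||$. Put $u=(\phi_0-\phi_\theta)\circ\iota$, which is convex by Theorem \ref{thm:bilinear}(2).

Given $\epsilon'>0$, approximate $\phi_0$ within $\epsilon'$ by a Fubini-Study potential $\max_k(\phi_{\sigma_k}-c_k)$, where the degree $l'$ of the $\sigma_k$ is a multiple of $l$. Put $\psi_k=\sigma_k/\theta^{l'/l}\in F$. For small $t$, hybrid convergence gives
\[
\Big|\frac{\Phi_t}{|\log|t||}-\max_k\Big(\frac{\log|\psi_k\circ g_t|}{l'|\log|t||}-c_k\Big)\Big|\leq2\epsilon'\qquad\text{on }D_t.
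\]

Each $\psi_k$ is a Laurent monomial in $z$ times a function regular along $O$. So it has a convergent expansion in $z,u_1,\dots,u_n$ near the compact torus, with exponents of $z$ bounded below. By $G$-invariance, only monomials in $t,y_1,\dots,y_n$ occur. Evaluating at (\ref{eqn:point}), we find $|\psi_k\circ g_t|\leq|t|^{-C}$. For almost every $\gamma\in Q$ a single term dominates, and then
\[
\frac{\log|\psi_k\circ g_t|}{|\log|t||}\to-\val_{\iota(\gamma)}(\psi_k)=l'(\phi_{\sigma_k}-\phi_\theta)(\iota(\gamma))
\]
uniformly on the torus $\Log_t^{-1}(\gamma)$. By dominated convergence, the $L^1$ norm of $\Phi_t/|\log|t||-u\circ\Log_t$ has upper limit at most $3\epsilon'$. As $\epsilon'$ is arbitrary, Theorem \ref{thm:Reinhardt} follows. \qed

\section{Discussions}\label{sect:discussion}

\subsection{Okounkov bodies of the mirror}

This subsection is heuristic. Suppose that $X$ has a mirror with skeleton $B$, whose theta functions are indexed by the rational points of $Sk(X)$, and that the two cost functions agree, as asked in \cite[Section 6.3]{Li25}. Then $\Delta_p$ should be an Okounkov body of the mirror at the valuation $p$, and Theorem \ref{thm:MTW}(1) should come from multiplying theta functions on the mirror. Our proofs obtain these consequences without constructing a mirror.

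In the same dictionary, Prop. \ref{prop:fat} corresponds to the lower bound of Ein, K\"uchle and Lazarsfeld \cite{EKL} for Seshadri constants at very general points. Theorem \ref{thm:Reinhardt} corresponds to the results of Kaveh \cite{Kaveh} and Witt Nystr\"om \cite{WN}, who fill almost all the symplectic volume of a polarised manifold by one toric domain.

A second reason to expect Theorem \ref{thm:MTW} comes from Figalli, Kim and McCann \cite{FKM}. For smooth costs satisfying their standing hypotheses, non-negative cross-curvature is equivalent to convexity of the class of $c$-convex functions, and semipositive potentials form a convex class. Those hypotheses include the convexity of the domains, which is what has to be proved here.

\subsection{The comparison property}\label{sect:limits}

The comparison property \cite{Li23} asks for one model such that $\phi_0$ factors through its retraction over all the open $n$-faces of $Sk(X)$. Theorem \ref{thm:bilinear} does not imply it. The optimal plan is concentrated on a small subset of $Sk(X)\times B$, and this may leave the region where we have shown $c$ to be bilinear. Likewise, we do not claim that the function $u$ in Theorem \ref{thm:Reinhardt} solves the real Monge-Amp\`ere equation on all of $Q$, or that the tori in $D_t$ are special Lagrangian.

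\begin{Question}
Is there a finite $d$ such that the optimal plan of the CY transport problem is supported in $\bigcup_W\iota_W(\tau_W)\times B_W$?
\end{Question}

A positive answer would reduce the NA CY equation to a transport problem whose cost is given by finitely many bilinear pairings.

\begin{thebibliography}{99}

\bibitem{AH} R. Andreasson, J. Hultgren, \emph{Solvability of Monge-Amp\`ere equations and tropical affine structures on reflexive polytopes}, preprint, 2023.

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem{BL} H. Blum, Y. Liu, \emph{Valuative independence for Calabi-Yau varieties}, arXiv:2604.27890.

\bibitem{BFJ} S. Boucksom, C. Favre, M. Jonsson, \emph{Singular semipositive metrics in non-Archimedean geometry}, J. Algebraic Geom. 25 (2016).

\bibitem{BJ} S. Boucksom, M. Jonsson, \emph{Tropical and non-Archimedean limits of degenerating families of volume forms}, J. \'Ec. polytech. Math. 4 (2017).

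\bibitem{EKL} L. Ein, O. K\"uchle, R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995).

\bibitem{FKM} A. Figalli, Y.-H. Kim, R. McCann, \emph{When is multidimensional screening a convex program?}, J. Econom. Theory 146 (2011).

\bibitem{HJMM} J. Hultgren, M. Jonsson, E. Mazzon, N. McCleerey, \emph{Tropical and non-Archimedean Monge-Amp\`ere equations for a class of Calabi-Yau hypersurfaces}, Adv. Math. 439 (2024).

\bibitem{HK} J. Hultgren, S. Khalid, \emph{Valuatively independent bases for the Fermat family of cubic curves}, arXiv:2604.16296.

\bibitem{Kaveh} K. Kaveh, \emph{Toric degenerations and symplectic geometry of smooth projective varieties}, J. Lond. Math. Soc. 99 (2019).

\bibitem{KM} Y.-H. Kim, R. McCann, \emph{Continuity, curvature, and the general covariance of optimal transportation}, J. Eur. Math. Soc. 12 (2010).

\bibitem{Kollar} J. Koll\'ar, \emph{Families of varieties of general type}, Cambridge University Press, 2023.

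\bibitem{KollarMori} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{LM} R. Lazarsfeld, M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem{LTV} F. L\'eger, G. Todeschi, F.-X. Vialard, \emph{Nonnegative cross-curvature in infinite dimensions: synthetic definition and spaces of measures}, preprint, 2024.

\bibitem{Li23} Y. Li, \emph{Metric SYZ conjecture and non-Archimedean geometry}, Duke Math. J. 172 (2023).

\bibitem{Li25} Y. Li, \emph{Degeneration of Calabi-Yau metrics and canonical basis}, arXiv preprint, May 2025.

\bibitem{Li26} Y. Li, \emph{Valuative independence and metric SYZ conjecture}, arXiv:2605.00516.

\bibitem{Loeper} G. Loeper, \emph{On the regularity of solutions of optimal transportation problems}, Acta Math. 202 (2009).

\bibitem{MTW} X.-N. Ma, N. Trudinger, X.-J. Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. 177 (2005).

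\bibitem{NX} J. Nicaise, C. Xu, \emph{The essential skeleton of a degeneration of algebraic varieties}, Amer. J. Math. 138 (2016).

\bibitem{NXY} J. Nicaise, C. Xu, T. Y. Yu, \emph{The non-archimedean SYZ fibration}, Compos. Math. 155 (2019).

\bibitem{WN} D. Witt Nystr\"om, \emph{Okounkov bodies and the K\"ahler geometry of projective manifolds}, preprint, 2015.

\bibitem{Xu} C. Xu, \emph{Towards finite generation of higher rational rank valuations}, Sb. Math. 212 (2021).

\end{thebibliography}

\end{document}
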